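\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\PP}{\mathfrak P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rec}{rec}

\title[Non-abelian congruences at supersingular primes]{Non-abelian congruences for CM elliptic curves; supersingular primes and arbitrary Galois groups}
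\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouganis proved a congruence between the $p$-adic $L$-functions of a CM elliptic curve in a cyclic extension of degree $p$, for ordinary $p$ and under hypotheses on class groups and on the different. We prove the full system of Burnside congruences, for Galois $p$-extensions of any degree and without these hypotheses, and we allow $p$ to be supersingular. In that case the congruences hold for Mazur--Tate elements when $p$ is unramified, and for plus and minus measures when $p$ splits completely. We deduce, for an arbitrary finite Galois group, a necessary and sufficient condition for the twisted $L$-values at a supersingular prime to come from $K_1$.
\end{abstract}
\maketitle

\section{Introduction}

The non-commutative Main Conjecture of \cite{CFKSV,FK} presupposes a $p$-adic $L$-function in $K_1$ of a localized Iwasawa algebra. Its existence comes down to congruences between the abelian $p$-adic $L$-functions of the intermediate fields. For the Tate motive these were proved by Ritter and Weiss \cite{RW} and by Kakde \cite{Kakde}.

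For a CM elliptic curve Bouganis \cite{B1} proved the first of these congruences, the one for a cyclic extension $F'/F$ of totally real fields of degree $p$. He assumes that certain invariant ray classes descend, that the class group of $F$ injects into that of $F'$, and that the relative different has a totally positive generator. Under a technical assumption he later obtained the M\"obius--Wall congruences \cite{B2}, and Kim \cite{Kim} treated cyclotomic extensions of CM fields. In these works $p$ is ordinary. For supersingular $p$, Lei \cite{Lei} conjectured that there are plus and minus elements in $K_1$. He constructed them, under a hypothesis on $\mu$-invariants, for extensions that are abelian over the field of complex multiplication.

Our main aim is to prove the congruences at supersingular primes, for all $p$-groups. Here is the setting. Let $E/\Q$ have CM by the ring of integers $\OO$ of an imaginary quadratic field $K$, of discriminant $d_K$. Let $p$ be an odd prime of good reduction and $M$ a multiple of the conductor of $E$ that is prime to $p$. Put $W=W(\bar{\mathbb F}_p)$, with Frobenius $\Phi$. We consider number fields $F$ not containing $K$, in one of three cases.
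\begin{enumerate}
\item[(U)] $p$ is supersingular and unramified in $F$. An integer $m\ge0$ is fixed, and $F$ is totally real if $m>0$.
\item[(S)] $p$ is supersingular and splits completely in $F$. A sign $\pm$ is fixed.
\item[(O)] $p$ is ordinary and $F$ is totally real. If $p=3$, the Galois closure of $F$ does not contain $\sqrt{-3d_K}$.
\end{enumerate}
Each case passes to subfields. Let $G_F$ be the Galois group over $F$ of the narrow ray class field $F(Mp^m)$ in case (U), and of $F(Mp^\infty)$ otherwise. In section 2 we describe a measure $\mu_{E/F}$ on $G_F$ that interpolates the values $L(E/F,\chi,1)$. It is a Mazur--Tate element in case (U), a plus or minus $p$-adic $L$-function in case (S), and the usual $p$-adic $L$-function in case (O).

For a finite $p$-group $G$ let $A(G)$ be its Burnside ring over $W$. This is the ring of functions on the subgroups of $G$ spanned over $W$ by the functions $H\mapsto|Y^H|$, with $Y$ a finite $G$-set. We write $\Phi_H=\Phi^j$ if $|H|=p^j$, and $\ver$ for the transfer.

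\begin{theorem}\label{main}
In each of the three cases there is a unique $W$-valued measure $\mu_{E/F}$ satisfying \eqref{interp}. Let $F'$ belong to one of the cases, and let $F'/F$ be a Galois extension, unramified at the primes not dividing $Mp$, whose group $G$ is a finite $p$-group. Then for every $G$-invariant locally constant $\epsilon:G_{F'}\to W$ the function
\[
H\longmapsto I_H(\epsilon):=\int_{G_{F'^H}}\epsilon\circ\ver\ d\mu_{E/F'^H}^{\Phi_H}
\]
belongs to $A(G)$. In particular, if $[F':F]=p$ then
\begin{equation}\label{transfer}
\int_{G_F}\epsilon\circ\ver\ d\mu^{\Phi}_{E/F}\equiv\int_{G_{F'}}\epsilon\ d\mu_{E/F'}\pmod{pW}.
\end{equation}
\end{theorem}

These congruences are enough to produce elements of $K_1$. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension of $\Q$ and $\Lambda=W[[\Gamma]]$. For a finite group $G$, the localization of $W[[G\times\Gamma]]$ at the Ore set $S$ of \cite{CFKSV} is $\Lambda_{(p)}[G]$. The period $\Omega$, the factor $\kappa_p$ and the admissible characters are defined in section 2. The index $M$ means that the Euler factors at the primes dividing $M$ are removed.

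\begin{theorem}\label{K1}
Let $p$ be supersingular. Let $F'/F$ be a Galois extension with arbitrary finite group $G$, unramified at the primes not dividing $M$, with $K\not\subset F'$. Put $n=[F:\Q]$.
\begin{enumerate}
\item[(a)] Suppose that $p$ is unramified in $F'$. There is $\xi\in W[G]^\times$ with
\[
\det\rho(\xi)=L_M(E/F,\rho,1)/\Omega^{n\dim\rho}
\]
for all representations $\rho$ of $G$ if and only if $L_M(E/F',1)/\Omega^{[F':\Q]}$ is a $p$-adic unit.
\item[(b)] Suppose that $p$ splits completely in $F'$, and fix a sign. There is $\xi\in\Lambda_{(p)}[G]^\times$ with
\[
\xi(\rho\otimes\eta)=\kappa_p(\eta)^{n\dim\rho}\,L_M(E/F,\rho\otimes\eta,1)/\Omega^{n\dim\rho}
\]
for all $\rho$ and all but finitely many admissible characters $\eta$ of $\Gamma$ if and only if the image of $\mu_{E/F'}$ in $\Lambda$ is not divisible by $p$.
\end{enumerate}
If $G$ is a $p$-group, each of the two conditions holds for $F'$ if and only if it holds for $F$.
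\end{theorem}

\textbf{Remarks:}
\begin{enumerate}
\item Counting the points of a $G$-set with trivial stabilizer gives the M\"obius--Wall congruence $\sum_H\mu(H)I_H(\epsilon)\equiv0\bmod|G|$, where $\mu$ is the M\"obius function of the subgroup lattice.
\item Case (O) contains the setting of \cite{B1}, since there the ramification indices of $p$ in the Galois closure of $F'$ are odd. So \eqref{transfer} holds in that setting with none of the three hypotheses and with no error term. Our normalization differs from that of \cite{B1}, which depends on a generator of the different. We also insert no local constants at $M$, and for this reason our measures take values in $W$ and $\Phi$ appears.
\item Theorem \ref{K1}(b) is a form of Lei's conjecture, with coefficients in $W$ and without inverting $p$.
\item One would like to have no condition at a supersingular $p$. We do not obtain bounded plus and minus measures when $p$ is unramified but not completely split. When $F'/F$ is ramified at $p$ the congruence can fail, as we show in the appendix.
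\end{enumerate}

\textbf{On the strategy of the proof:} Following Sczech \cite{Sczech}, Colmez \cite{Colmez} and Bergeron, Charollois and Garc\'ia \cite{BCG}, we write an $L$-value over a field of degree $n$ as a finite sum of products of $n$ Eisenstein numbers. We prove a version of this formula that is attached to an arbitrary equivariant map from a Euclidean space to a join of $n$ discrete sets. The map can be chosen to commute with $G$. Then $G$ permutes the terms of the formula for $F'$, and the terms fixed by $H$ make up the formula for $F'^H$. Counting fixed terms is the idea of \cite{RW,B1}, where it is applied to $q$-expansions. Here Hilbert's Theorem 90 takes the place of the hypotheses on class groups. In case (U) each term is a Grothendieck residue on a power of the formal group, which we express through an equivariant determinant. In case (S) we divide by cyclotomic polynomials as Pollack does \cite{Pollack}, in each of the $n$ factors separately.

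\section{The measures attached to $E/F$}

\textbf{Periods and characters:} We fix embeddings of $\bar\Q$ in $\C$ and in $\C_p$, and write $\p$ for the resulting prime of $K$ above $p$. Let $\Omega\OO$ be the period lattice of a N\'eron differential $\omega$. We identify $E(\C)$ with $\C/\OO$, so that $\omega=\Omega\,dz$. The Gr\"ossencharacter $\psi$ of $E$ satisfies $\psi(b\OO)=b$ for $b\equiv1\bmod M$. Put $n=[F:\Q]$, $L=FK$ and $N=N_{L/K}$. For a character $\chi$ of $G_F$, always of finite order, we have
\begin{equation}\label{dirichlet}
L_M(E/F,\chi,1+s)=\sum_{\mathfrak a}\chi(N_{L/F}\mathfrak a)\,\psi(N\mathfrak a)^{-1}|\psi(N\mathfrak a)|^{-2s},
\end{equation}
where $\mathfrak a$ runs over the integral ideals of $L$ prime to $M$. We view $\chi$ as an idele class character, with uniformizers corresponding to prime ideals. Its component above $p$ is $\chi_p=\prod_{\PP|p}\chi_\PP$.

Let $\ee$ be the character of $\Q_p/\Z_p$ with $\ee(p^{-j})=\exp(2\pi i/p^j)$. For a prime $\PP|p$ of $F$ let $q_\PP$ be its norm, $d$ the exponent of the different, and $\varpi$ a uniformizer, equal to $p$ in cases (U) and (S). Let $j$ be the exponent of the conductor of $\chi_\PP$. For $j>0$ put
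\[
g(\chi_\PP)=\sum_{b\in(\OO_F/\PP^j)^\times}\chi_\PP(b)\,\ee(\tr(b\varpi^{-j-d})).
\]

\textbf{Interpolation properties:} We require that
\begin{equation}\label{interp}
\int_{G_F}\chi\ d\mu_{E/F}=\prod_{\PP|p}\kappa_\PP(\chi)\cdot\frac{L_M(E/F,\chi,1)}{\Omega^n}
\end{equation}
for all admissible $\chi$. In cases (U) and (O) every $\chi$ is admissible. In case (S) we ask that at each $\PP$ either $j=0$ or $(-1)^j=\pm1$. The local factors are as follows.

(U) If $\sum_ia_iq_\PP^{-is}$ is the Euler factor of $E/F$ at $\PP$, then
\[
\kappa_\PP(\chi)=L_\PP(E/F,\chi,1)^{-1}\sum_{i\ge0}a_iq_\PP^{-i}\sum_{b\in(\OO_F/\PP^m)^\times}\chi_\PP(bp^i)\,\ee(\tr(bp^{i-m})).
\]
This is $1$ if $m=0$, and $g(\chi_\PP)$ if $j=m>0$.

(S) Let $\omega_j$ be the product of the cyclotomic polynomials of order $p^i$ with $1\le i\le j-2$ and $i\equiv j\bmod2$. For $j>0$,
\[
\kappa_\PP(\chi)=(-\chi_\PP(p)^2)^{-\lfloor j/2\rfloor}\,\frac{g(\chi_\PP)}{\omega_j(\chi_\PP(1+p)^{-1})}.
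\]
For $j=0$ the factor is $p-1$ for the sign $+$, and $-1-\chi_\PP(p)^2$ for the sign $-$.

(O) Let $u$ be the unit root of $E/F$ at $\PP$ and put $c=\chi_\PP(\varpi)$. Then
\[
\kappa_\PP(\chi)=q_\PP^{d/2}(uc)^{-j-d}\cdot
\begin{cases}g(\chi_\PP),&j>0,\\ (1-cu^{-1})(1-c^{-1}u^{-1}),&j=0.\end{cases}
\]
Up to normalization, the measure in case (O) is known from \cite{Katz,KS}. We construct it again, since the congruences come from the construction.

Uniqueness is clear except in case (S), where it is part of the next lemma. A character of $\Z_p^\times$ is called admissible by the same rule as above.

\begin{lemma}\label{limit}
In case (S), a measure on $G_F$ or on $\Z_p^\times$ is determined by its values at admissible characters. Let $(\mu_m)$ be a sequence of measures such that $\mu_{m'}$ and $\mu_m$ agree, for $m'\ge m$, at the admissible characters with all $j\le m$. Then the sequence converges.
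\end{lemma}
\begin{proof}
For any $\chi$ there are infinitely many characters $\eta$ of $\Gamma$ with $\chi\eta$ admissible, so the first claim follows from Weierstrass preparation. Hence the ideals of measures that vanish at the admissible characters with all $j\le m$ decrease to zero. The Iwasawa algebra is complete, semilocal and Noetherian, so by Chevalley's lemma these ideals tend to zero.
\end{proof}

\section{The Eisenstein distribution of $K$}

We write $K_f$ for the finite adeles, an upper index for omitted primes, and $\mathcal S$ for locally constant functions of compact support. For $f\in\mathcal S(K_f)$ we define, by analytic continuation,
\[
e(f)=\Omega^{-1}\sum_{z\in K^\times}f(z)\,z^{-1}|z|^{-2s}\Big|_{s=0}.
\]
Then
\begin{equation}\label{homog}
e(f(b\,\cdot))=b\,e(f)\qquad(b\in K^\times).
\end{equation}

\textbf{An auxiliary prime:} Let $\mathcal N$ be the Galois closure over $\Q$ of $F(Mp)$, or of $F(M)(\mu_p)$ in case (U) with $m=0$. It contains $\mu_p$, and it contains $K$ because $d_K|M$.

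\begin{lemma}\label{aux}
There is a prime $\q\nmid Mp$ of $K$, whose norm $q$ is a prime that splits completely in $\mathcal N$, with $\psi(\q)\not\equiv1\bmod\p$.
\end{lemma}
\begin{proof}
Frobenius at $\q$ acts on $E[\p]$ by $\psi(\q)$. By Chebotarev's theorem, and since $\mathcal N/\Q$ is Galois, it suffices to show that $E[p]\not\subset E(\mathcal N)$. The inertia groups of $K$ above $p$ generate the whole group $(\OO/p)^\times$ of automorphisms of $E[p]$. In case (S), and in case (U) with $m=0$, the ramification index of $p$ is $p-1$ in $\mathcal N$ and $p^2-1$ in $K(E[p])$, so we are done.

Otherwise the Galois closure $\tilde F$ of $F$ is totally real and $\mathcal N/\tilde F$ is abelian. If $E[p]\subset E(\mathcal N)$, then complex conjugation $c$ commutes on $E[p]$ with all its conjugates $(b/\bar b)c$, for $b\in(\OO/p)^\times$. So the cyclic group of the $b/\bar b$, of order $p\pm1$, has exponent $2$. Thus $p=3$ splits in $K$. The Galois image is then dihedral of order $8$, and the image over $\tilde F$ is $\{\pm1,\pm c\}$. Its fixed field is $\Q(\sqrt{-3d_K})$, which we have excluded.
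\end{proof}

The same $\q$ serves for all subfields of $F$. On $K_\q=\Q_q$ we consider
\[
w=1_{\Z_q^\times}-q\,1_{q\Z_q^\times}.
\]
This function vanishes at $0$ and has integral $0$. It is invariant under multiplication by $\Z_q^\times$ and under translation by $q^2\Z_q$. By the lemma, and since $q\equiv1\bmod p$, we may define a measure on $\Z_p$ by
\[
\nu_0=\big((1-\psi(\q)^{-1}[1])(1-q\psi(\q)^{-1}[1])\big)^{-1}\in W[[\Z_p]].
\]
It will remove the Euler factors introduced by $w$.

\textbf{Integrality:} In the rest of this section $f=f'\otimes w$, where $f'\in\mathcal S(K_f^{p\q})$ takes values in $\Z$.

\begin{lemma}\label{regular}
There is a regular function $R_f$ on the $p$-divisible group $E[p^\infty]$ over $W$ such that $e(f\otimes1_{t+\OO_p})=R_f(t)$ for all $t\in K_p/\OO_p$.
\end{lemma}
\begin{proof}
By \eqref{homog}, with $b$ an integer prime to $p$, we may assume that $f$ is a function on the torsion points of $E$ of order prime to $p$. It satisfies $f(0)=0$ and $\sum_zf(z)=0$. Then $\Omega\,e(f\otimes1_{t+\OO_p})=\sum_zf(z)E_1^*(t+z)$, where $E_1^*$ is the Eisenstein--Kronecker function of weight one. Recall from \cite{Weil} that $E_1^*dz=\partial\mathcal G$ for a Green function $\mathcal G$, which has the singularity $\log|z|^2$ at $0$ and constant Laplacian elsewhere.

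Let $k$ be prime to $p$ and kill the support of $f$, and let $h$ have divisor $k\sum f(z)(-z)$. The function $\log|h(t)|^2-k\sum f(z)\mathcal G(t+z)$ is harmonic, hence constant. So $R_f=d\log h/(k\omega)$ has the required values. The points $-z$ extend to sections over $W$ that are disjoint from $E[p^\infty]$, and after scaling $h$ is a unit away from them.
\end{proof}

If $p$ is supersingular, then $E[p^\infty]$ is the formal group $\hat E$ and $R_f\in W[[T]]$. We normalize the parameter $T$ by $dT=\omega$ at the origin.

\begin{lemma}\label{gauss}
Let $p$ be supersingular and $k\ge0$.
\begin{enumerate}
\item[(a)] The functional $\ell_k(R)=p^{-k}\sum_{t\in E[p^k]}R(t)$ maps $W[[T]]$ continuously to $W$.
\item[(b)] For $b\in\Z_p$ the function $z/p^k\mapsto\ee(bz\bar z/p^k)$ on $E[p^k]$ is given by an element of $W[[T]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The different of $W[[T]]/([p^k](T))$ is generated by $[p^k]'(T)$, which is $p^k$ times a unit. This gives (a). The Weil pairing of $t$ with $\sqrt{d_K}\,t$ is a morphism $E[p^k]\to\mu_{p^k}$ over $W$, whose value at $z/p^k$ is $\ee(\pm2z\bar z/p^k)$. As $p$ is odd, its powers give (b).
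\end{proof}

For a non-trivial admissible character $\eta$ of $\Z_p^\times$, of conductor $p^j$, we put $[\eta](z)=\eta(z\bar z)1_{\OO_p^\times}(z)$ and
\[
f_\eta=\frac{g(\eta^{-1})}{p^{\lfloor j/2\rfloor}\,\omega_j(\eta(1+p))}\,[\eta](p^{\lfloor j/2\rfloor}\,\cdot).
\]
For $\eta=1$ we put $f_\eta=(p-1)1_{\OO_p}$ for the sign $+$, and $f_\eta=p1_{p\OO_p}-1_{\OO_p}$ for the sign $-$. By a measure on a locally compact space we mean an additive $W$-valued function of its compact open subsets.

\begin{proposition}\label{nuS}
In case (S) there is a measure $\nu_1$ on $K_f^{p\q}\times\Z_p^\times$ with $\int f'\otimes\eta\ d\nu_1=e(f\otimes f_\eta)$ for all $f'$ and all admissible $\eta$.
\end{proposition}
\begin{proof}
Let $m\ge1$ satisfy $(-1)^m=\pm1$. Put $k=\lfloor m/2\rfloor$ and $Q_b(z)=\ee(bz\bar z/p^m)1_{\OO_p}(z)$. By \eqref{homog} and the last two lemmas,
\[
\theta_m=\sum_{b\in(\Z/p^m)^\times}e(f(p^{-k}\cdot)\otimes Q_b)\,[b]^{-1}
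\]
has coefficients in $W$. We have $\eta(\theta_m)=p^{-k}e(f\otimes h(p^k\cdot))$ with $h=\sum_b\eta(b)^{-1}Q_b$. The valuation of $z\bar z$ is always even. So for $\eta$ of conductor $p^j$, with $1\le j\le m$, we find $h=0$ if $m-j$ is odd, and
\[
h=p^{2i}g(\eta^{-1})[\eta](p^{-i}\cdot)\qquad\text{if }m-j=2i.
\]
The first case shows that $\theta_m=\omega_m([1+p])\,\theta'_m$ for some $\theta'_m\in W[(\Z/p^m)^\times]$. In the second case $\omega_m(\eta(1+p))=p^i\omega_j(\eta(1+p))$, so that $\eta(\theta_m')=e(f\otimes f_\eta)$. The same holds for $\eta=1$, where $h=p^{m-1}f_1(p^{-k}\cdot)$ and $\omega_m(1)=p^{m-1-k}$. By Lemma \ref{limit}, lifts of the $\theta'_m$ converge to a measure on $\Z_p^\times$ that is additive in $f'$.
\end{proof}

In case (O) we have $K_\p=K_{\bar\p}=\Q_p$. For $h\in\mathcal S(\Q_p)$ put $\check h(z)=\int h(y)\ee(yz)dy$.

\begin{proposition}\label{nuO}
In case (O) there is a measure $\nu_1$ on $K_f^{p\q}\times\Q_p\times\Q_p$ with $\int f'\otimes h\otimes h'\,d\nu_1=e(f\otimes\check h\otimes h')$, where $\check h$ is placed at $\p$ and $h'$ at $\bar\p$.
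\end{proposition}
\begin{proof}
We must show that the right side lies in $W$ if $h$ and $h'$ take values in $\Z$. Scaling the variable by $p$ multiplies $e$ by $p$, and turns $\check h$ into $p$ times the transform of $h(\cdot/p)$. So we may assume that $h$ is supported in $\Z_p$ and that $h'=1_{t'+\Z_p}$. The point $t'\in E[\bar\p^\infty]$ is defined over $W$. Hence $R_f(\cdot+t')$ is a function on $\hat E\cong\hat{\mathbb G}_m$ over $W$. For a suitable isomorphism it has the form $t\mapsto\int_{\Z_p}\ee(-yt)d\lambda(y)$ with $\lambda$ a measure. Fourier inversion gives $\sum_t\check h(t)R_f(t+t')=\int h\,d\lambda\in W$.
\end{proof}

\section{$L$-values as sums over simplices}

Let $X=\mathrm{Hom}_K(L,\bar\Q)$, a set with $n$ elements. An embedding $\bar\Q\subset\bar\Q_q$ that induces $\q$ identifies $L_\q$ with $K_\q^X$, and we write $\lambda_x$ for the prime above $\q$ given by $x$. In case (S) we have likewise $L_p=K_p^X$ and $F_p=\Q_p^X$.

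Let $I$ be the group of fractional ideals of $L$ prime to $Mp\q$. Let $P$ be the group of $b\in L^\times$ that are prime to $p\q$ and satisfy $b\equiv1\bmod M$, and let $U$ be the group of units in $P$. As $M\ge3$, the group $U$ is torsion free and $N(U)=1$. Let
\[
\Delta=\R_{>0}^X/\R_{>0}
\]
be the open simplex, on which $b\in P$ acts by $t_x\mapsto|x(b)|^{-2}t_x$. By Dirichlet's theorem $\Delta/U$ is a torus of dimension $n-1$.

\textbf{The join:} A vertex of colour $x$ is an element $\alpha\in L$ such that $x(\alpha)$ is a $q$-adic unit and $x'(\alpha)\equiv0\bmod q^2$ for all $x'\ne x$. In case (S) we fix an integer $m\ge1$ and impose the same conditions at $p$, modulo $p^{2m}$. There are vertices of every colour, by weak approximation. Let $J$ be the join of these $n$ discrete sets. Its top simplices are the families $\alpha=(\alpha_x)_{x\in X}$ with $\alpha_x$ of colour $x$. We let $b\in P$ act on $J$ by $\alpha\mapsto b^{-1}\alpha$. This action is free.

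To a top simplex we attach the map
\[
\sigma_\alpha:L\to K^X,\qquad v\mapsto(\tr_{L/K}(\alpha_xv))_x,
\]
and its matrix $[\alpha]=(x'(\alpha_x))_{x,x'}$. Modulo $q^2$ this matrix is diagonal and invertible. So $\sigma_\alpha$ is an isomorphism, and at $\q$ it preserves $w^{\otimes X}$.

Let $\Psi:\Delta\to J$ be continuous and $U$-equivariant. Such maps exist because $J$ is $(n-2)$-connected. The image of a compact fundamental domain lies in a finite subcomplex. Hence $\Psi(\Delta)$ meets only finitely many orbits of open simplices, and each closed simplex has compact preimage. Barycentric coordinates identify the interior of a top simplex $\alpha$ with $\Delta$. Collapsing its complement, we obtain from $\Psi$ a self-map of the sphere $\Delta\cup\{\infty\}$, whose degree we call $d(\alpha)$. The chain $\sum_{\alpha\bmod U}d(\alpha)\alpha$ is the cycle $\Psi_*[\Delta/U]$ of $J/U$.

\begin{proposition}\label{formula}
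Let $f\in\mathcal S(L_f)$ be $U$-invariant and of the form $f^\q\otimes w^{\otimes X}$. Then
\[
\Omega^{-n}\sum_{v\in L^\times/U}\frac{f(v)}{Nv\,|Nv|^{2s}}\bigg|_{s=0}=\sum_{\alpha\bmod U}d(\alpha)\det[\alpha]\ e^{\otimes X}(f\circ\sigma_\alpha^{-1}).
\]
\end{proposition}
\begin{proof}
As in \cite{BCG} we apply Stokes' theorem to a Gaussian theta form. For a positive definite Hermitian form $h$ on $L\otimes_K\C=\C^X$, let $\xi_x(h,v)$ be the coefficients of the linear form $\xi=h(\cdot,v)$. On the cone of all such $h$ put
\[
\Theta=\sum_{v\in L}f(v)\,e^{-h(v,v)}\bigwedge_xd\xi_x(h,v).
\]
Each summand is the pull-back of the holomorphic top form $e^{-\xi(v)}\bigwedge d\xi_x$, so $\Theta$ is closed. It is $U$-invariant because $N(U)=1$.

On the diagonal forms $\sum t_x|x(v)|^2$ the wedge product equals $\overline{Nv}\bigwedge dt_x$. So for large $s$ the integral of $\Theta\prod t_x^s$ over $\R_{>0}^X/U$ is $\Gamma(s+1)^n$ times our Dirichlet series. Since $f(0)=0$ and $\int f=0$, Poisson summation shows that the integrand decays rapidly at both ends. Hence the value of the series at $s=0$ is $\int_{\R^X_{>0}/U}\Theta$.

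To a vertex $\alpha$ we attach the positive definite diagonal form $h_\alpha(v)=\sum_x|x(\alpha v)|^2$. For a top simplex $\alpha$, for $0\le u\le1$ and for $t\in\R_{>0}^X$ put
\[
h_{u,t}(v)=\sum_xt_x\big((1-u)|\tr(\alpha_xv)|^2+u\,h_{\alpha_x}(v)\big),
\qquad a_x=(1-u)t_x+u\sum_{x'}t_{x'}.
\]
We claim that the coefficients of the pull-back of $\Theta$, and their derivatives, are $O(\prod_x\min(a_x,a_x^{-1})^k)$ for every $k$.

In the coordinates $z=\sigma_\alpha(v)$ the form $h_{u,t}$ lies between two positive constant multiples of $\sum a_x|z_x|^2$. So for any monomial in $z,\bar z$, its products with the functions $\exp(-h_{u,t}((z_x/\sqrt{a_x})_x))$ form a bounded set of Schwartz functions. Also $f\circ\sigma_\alpha^{-1}$ is a finite sum of products $\bigotimes f_x$ in which each $f_x$ has the component $w$ at $\q$. The tempered distributions $\sum_{z\in K}f_x(z)\delta_{\sqrt az}$ are $O(\min(a,a^{-1})^k)$. For large $a$ this holds because $f_x(0)=0$, and for small $a$ it holds by Poisson summation because $\int f_x=0$. We take the tensor product of these estimates. The remaining factors are powers of the $a_x^{-1/2}$ and of the $t_x\le a_x$, so the claim follows.

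We may therefore apply Stokes' theorem on $[0,1]\times\R_{\ge0}^X$. The integral over the face $t_x=0$ depends only on the $U$-orbit of the corresponding face of $\alpha$. These integrals cancel in the sum with the weights $d(\alpha)$, since we have a cycle. So the weighted sums of the integrals at $u=0$ and at $u=1$ are equal.

At $u=0$ the wedge product is $\det[\alpha]\prod\bar z_x\bigwedge dt_x$, and
\[
\int_0^\infty\sum_zf_x(z)\bar ze^{-t|z|^2}dt=\Omega\,e(f_x).
\]
This gives $\Omega^n$ times the right side of the proposition. At $u=1$ we use the equivariant map $\Psi':J\to\Delta$ that extends $\alpha\mapsto h_\alpha$ linearly. The map $\Psi'\Psi$ is equivariantly homotopic to the identity, so $\Psi'$ carries our cycle to $[\Delta/U]$. Thus the sum at $u=1$ is $\int_{\R^X_{>0}/U}\Theta$.
\end{proof}

\section{Construction of the measures}

To each pair $(\bb,\alpha)$, with $\bb\in I$ and $\alpha$ a top simplex, we attach a measure $\nu_\alpha$ on a space $\ZZ^X\times\mathcal C$, a compact open subset $D$ of this space, and a continuous map $\varrho:D\to G_F$.

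In all cases $\ZZ$ has the factor $\ZZ_0=K_f^{p\q}\times\Z_p$. We write $(z_x,k_x)_x$ for the coordinates on $\ZZ_0^X$ and put $v=\sigma_\alpha^{-1}(z)$. Let $C_\bb\subset L_f^{p\q}$ be the set of elements of the closure of $\bb$ that are $\equiv1\bmod M$. On $D$ we require $v\in C_\bb$, and we put
\[
\varrho=r(\bb)^{-1}\prod_xr(\lambda_x)^{k_x}\cdot\rec(\varrho_p).
\]
Here $r(\mathfrak a)$ is the Artin symbol of $N_{L/F}\mathfrak a$, and $\rec:\OO_{F,p}^\times\to G_F$ is the reciprocity map. The powers make sense because $r(\lambda_x)$ lies in a pro-$p$ subgroup, by Lemma \ref{aux}. We now give the remaining data in each case, together with a function $f_p$ on $L_p$ that depends on an admissible $\chi$. The set $\mathcal C$ is a point except in case (U).

(U) Let $\ZZ=\ZZ_0$ and $\mathcal C=(\OO_F/p^m)^\times$, and let $\varrho_p=a$ be the coordinate in $\mathcal C$. For any $a\in\OO_F/p^m$ put
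\[
Q_a(v)=\ee(p^{-m}\tr_{F/\Q}(aN_{L/F}v))\,1_{\OO_{L,p}}(v),
\]
and let $f_p=\sum_{a\in\mathcal C}\chi_p(a)Q_a$. The measure of $\prod_x(Z'_x\times Z''_x)\times\{a\}$ is
\begin{equation}\label{nuU}
\det[\alpha]\ e^{\otimes X}\Big(\bigotimes_x(1_{Z'_x}\otimes w)\otimes(Q_a\circ\sigma_\alpha^{-1})\Big)\prod_x\nu_0(Z_x'').
\end{equation}
This lies in $W$, by Proposition \ref{local} below with $G=1$.

(S) Let $\ZZ=\ZZ_0\times\Z_p^\times$, with last coordinate $c$, and $\nu_\alpha=\det[\alpha](\nu_0\otimes\nu_1)^{\otimes X}$. Put
\[
\varrho_p=\big(c_x^{-1}N_{K_p/\Q_p}(x(\alpha_x))\big)_x,\qquad f_p=\bigotimes_xf_{\eta_x},
\]
where $\eta_x$ is the restriction of $\chi_p^{-1}$ to the $x$-th factor $\Z_p^\times$. Here we only consider $\chi$ with all $j\le m$.

(O) Let $\ZZ=\ZZ_0\times\Q_p\times\Q_p$, with last coordinates $y,z'$. Put $y=\sum y_x\alpha_x\in L_\p=F_p$ and $v'=\sigma_\alpha^{-1}(z')\in L_{\bar\p}=F_p$. On $D$ we also require that $y$ and $v'$ are units, and we put $\varrho_p=y/v'$. If $\delta^2\in\Q_p^\times$ we write $\langle\delta\rangle=\delta|\delta|_p$, where $|\delta|_p$ is viewed as a positive real algebraic number. Its square lies in $\Z_p^\times$, so $\langle\delta\rangle\in W^\times$. We put $\nu_\alpha=\langle\det[\alpha]\rangle(\nu_0\otimes\nu_1)^{\otimes X}$ and, with the self-dual Haar measure $dy$,
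\[
f_p(v,v')=\chi_p(v')^{-1}1_{\OO_{F,p}^\times}(v')\int_{\OO_{F,p}^\times}\chi_p(y)\ee(\tr vy)\,dy.
\]

An element $b\in P$ acts by $(\bb,\alpha,a)\mapsto(b\bb,b^{-1}\alpha,a/N_{L/F}b)$, and trivially on $\ZZ^X$. It divides $\varrho_p$ by $N_{L/F}b$, and $r((b))=\rec(N_{L/F}b)^{-1}$. Hence $D$, $\varrho$ and $\psi(N\bb)\nu_\alpha$ are $P$-invariant. We choose a $P$-equivariant family of maps $\Psi_\bb:\Delta\to J$, for $\bb\in I$, with degrees $d(\bb,\alpha)$, and define
\begin{equation}\label{mu}
\mu=\sum_{(\bb,\alpha)\bmod P}d(\bb,\alpha)\,\psi(N\bb)\,\varrho_*(\nu_\alpha|_D).
\end{equation}

\begin{proposition}[Interpolation properties]\label{exist}
The measure $\mu$ satisfies \eqref{interp} for all admissible $\chi$, where in case (S) we assume that all $j\le m$.
\end{proposition}
\begin{proof}
Put $f_\bb=1_{C_\bb}\otimes w^{\otimes X}\otimes f_p$. Put also $b_x=\chi(r(\lambda_x))\psi(\q)^{-1}$ and $\delta=\prod_x(1-b_x)(1-qb_x)$. Then
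\[
\delta\int_D\chi\circ\varrho\ d\nu_\alpha=\det[\alpha]\ e^{\otimes X}(f_\bb\circ\sigma_\alpha^{-1}).
\]
In case (U) this is the definition. In case (S) each $f_{\eta_x}$ is supported in $p^{-m}\OO_p$ and invariant under $p^m\OO_p$. So we may replace $\sigma_\alpha$ at $p$ by its diagonal part and apply Proposition \ref{nuS}. In case (O) we apply Proposition \ref{nuO}, noting that $\tr(vy)=\sum y_x\sigma_\alpha(v)_x$ and $dy=|\det[\alpha]|_p\prod dy_x$.

The function $f_p(v)\chi_p(N_{L/F}v)$ depends only on the ideal generated by $v$ at $p$. In particular $f_\bb$ is $U$-invariant. We apply Proposition \ref{formula} and substitute $\mathfrak a=v\bb^{-1}$. This shows that $\delta\,\Omega^n\int\chi\,d\mu$ is the value at $s=0$ of an Euler product, which agrees with \eqref{dirichlet} away from $p\q$. Its factor at $\lambda_x$ has the value $1-qb_x$, in place of $(1-b_x)^{-1}$, and this accounts for $\delta$. Its factor at $p$ has the value
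\[
\sum_{v\in L_p^\times/\OO_{L,p}^\times}f_p(v)\,\chi_p(N_{L/F}v)\,\psi(N(v))^{-1}.
\]
We must check that the part of this sum at $\PP$ is $\kappa_\PP(\chi)L_\PP(E/F,\chi,1)$.

In case (U) we collect the $v$ for which $N_{L/F}v$ has valuation $i$, and obtain the definition of $\kappa_\PP$. In case (S) we use $\psi(p\OO)=-p$. For $j>0$ only $v=p^{-\lfloor j/2\rfloor}$ contributes, and for $j=0$ the sum is geometric.

In case (O) the prime above $\bar\p$ contributes $1$, whereas its Euler factor is $(1-cu^{-1})^{-1}$ if $j=0$. At the prime above $\p$ the character $(\psi\circ N)^{-1}$ has the value $u/q_\PP$. If $j>0$, the integral over $y$ vanishes unless $v$ has valuation $-j-d$, and at $v=\varpi^{-j-d}$ it equals $q_\PP^{-j-d/2}g(\chi_\PP)$. If $j=0$, it equals $q_\PP^{-d/2}(1-q_\PP^{-1})$ in valuation at least $-d$, equals $-q_\PP^{-d/2-1}$ in valuation $-d-1$, and vanishes otherwise. Summation gives the stated factors.
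\end{proof}

Thus $\mu=\mu_{E/F}$ in cases (U) and (O). In case (S) the measures $\mu$ converge as $m\to\infty$, by Lemma \ref{limit}, and the limit is $\mu_{E/F}$. This holds for every choice of the maps $\Psi_\bb$.

\section{The relative setting: fixed points}

Let $F'/F$, $G$ and $\epsilon$ be as in Theorem \ref{main}, and choose $\q$ for $F'$. From now on $L,X,I,P,\Delta,J$ refer to $F'$, and an index $H$ marks the corresponding object for $F'^H$. In case (S) we take $m$ so large that $\epsilon$ factors through the ray class group modulo $Mp^m$.

The group $G$ acts freely on $X$, and $P\rtimes G$ acts on all the data of section 5, compatibly with $\varrho$. We have
\[
X_H=X/H,\qquad\Delta_H=\Delta^H,\qquad P_H=P^H,\qquad I_H=I^H.
\]
The last equality holds because $F'/F$ is unramified outside $Mp$.

\begin{lemma}\label{equivariant}
The family $(\Psi_\bb)$ can be chosen $P\rtimes G$-equivariant.
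\end{lemma}
\begin{proof}
It suffices to make one $\Psi_\bb$ in each orbit equivariant under the stabilizer of $\bb$. This stabilizer contains $U$ with finite index. It acts properly and cocompactly by isometries on the Euclidean space $\log\Delta$. Take an invariant triangulation in which the stabilizer $H$ of each simplex fixes it pointwise. Such an $H$ is finite, so it injects into $G$ and acts freely on $X$. Put $k=|X|/|H|$. The simplex has dimension at most $\dim\Delta^H=k-1$. On the other hand $J^H$ is a join of $k$ non-empty discrete sets, so it is $(k-2)$-connected. We can therefore define the map on one orbit of simplices after another, in order of increasing dimension.
\end{proof}

If a top simplex $\alpha$ is fixed by $H\subset G$, then the traces $\tr_{L/L^H}\alpha_x$, for $x\in X/H$, form a top simplex $\alpha_H$ of $J_H$. This defines a $P_H$-equivariant map $J^H\to J_H$ that preserves colours. We identify $K^{X/H}$ with the $H$-invariant vectors in $K^X$. Then $\sigma_{\alpha_H}$ and $[\alpha_H]$ are the restrictions of $\sigma_\alpha$ and $[\alpha]$ to $H$-invariants.

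For the field $F'^H$ we use the maps $\Delta^H\to J^H\to J_H$ induced by the $\Psi_\bb$, for $\bb\in I^H$. Let $d_H(\bb,\alpha)$ be the degree of $\Psi_\bb:\Delta^H\to J^H$ over the $H$-fixed part of $\alpha$. The degree over a top simplex of $J_H$ is then the sum of the $d_H(\bb,\alpha)$ over its preimages $\alpha$.

\textbf{Terms:} Consider the pairs $(\bb,\alpha)$ such that $\Psi_\bb(\Delta)$ meets the interior of $\alpha$. There are finitely many of them modulo $P$. So we can partition $\ZZ$ into compact open product sets so finely that each of their domains $D$ is a union of boxes $\prod Z_x\times\{a\}$ on which $\epsilon\circ\varrho$ is constant. A \emph{term} $\bt$ is such a pair together with one of its boxes, and $\epsilon(\bt)$ is this constant. The group $P\rtimes G$ acts on the set $\TT$ of terms. The action of $P$ is free and $\TT/P$ is finite.

A term fixed by $H$ determines an ideal $\bb_H\in I_H$, a simplex $\alpha_H$ and a box in $\ZZ^{X/H}\times\mathcal C_H$. Here $\mathcal C_H=\mathcal C^H$, since $p$ is unramified in case (U). Let $c_H(\bt)$ be the measure of this box under $\nu_{\alpha_H}$.

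Under the diagonal embedding, $D_H$ is the set of $H$-fixed points of $D$. The transfer is induced by the inclusion of ideles, so $\epsilon\circ\ver\circ\varrho_H=\epsilon\circ\varrho$ on $D_H$. In case (S) this uses $x(\tr_{L/L^H}\alpha_x)\equiv x(\alpha_x)\bmod p^{2m}$. Hence the measure \eqref{mu} for $F'^H$ satisfies
\begin{equation}\label{fixedsum}
\int\epsilon\circ\ver\ d\mu_H^{\Phi_H}=\sum_{\bt\in\TT^H/P_H}\epsilon(\bt)\,d_H(\bb,\alpha)\,\Phi_H\big(\psi(N\bb_H)\,c_H(\bt)\big).
\end{equation}

The next lemma is the reason why no hypothesis on class groups is needed.

\begin{lemma}\label{H90}
The natural map $\TT^H/P_H\to(\TT/P)^H$ is bijective.
\end{lemma}
\begin{proof}
It is injective because $P$ acts freely. Suppose that the class of $\bt$ is fixed by $H$. Then there is a cocycle $(b_h)$ with values in $P$ such that the elements $(b_h,h)$ fix $\bt$. By Hilbert's Theorem 90 there is $c\in L^\times$ with $b_hh(c)=c$ for all $h$, and we are free to multiply $c$ by $(L^H)^\times$. If we can arrange that $c\in P$, then $c^{-1}\bt$ is fixed by $H$ and we are done.

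By weak approximation in $L^H$ this is a local question. We need an element of $L_M$ that is $\equiv1\bmod M$, and units of $L_p$ and $L_\q$, all fixed by the twisted action $v\mapsto b_hh(v)$. The product $\prod Z_x$ is stable under $H$, so it contains a point fixed by $H$. The element $v\in C_\bb$ attached to this point serves at $M$. In case (O) the attached units $y^{-1}$ and $v'$ serve at $p$. At $\q$, and at $p$ in the other cases, the extension $L/L^H$ is unramified and the divisor of $c$ is $H$-invariant. So there $c$ is a unit times an element of $L^H$.
\end{proof}

\section{Elements of the Burnside ring}

In this section $G$ is any finite $p$-group. The ring $A(G)$ is closed in the space of all $W$-valued functions on the subgroups of $G$.

\begin{lemma}\label{burnside}
\begin{enumerate}
\item[(a)] Let $Y$ be a finite $G$-set, and let $f_y\in A(G_y)$, for $y\in Y$, be compatible with conjugation. Then $H\mapsto\sum_{y\in Y^H}f_y(H)$ lies in $A(G)$.
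\item[(b)] For $c\in W$ the function $H\mapsto\Phi_H(c)^{[G:H]}$ lies in $A(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function in (a) is the sum over the orbits of the elements induced from the $f_y$. For (b) we may assume that $c=c_1+\dots+c_k$ is a sum of roots of unity, since such sums are dense in $W$. Then $\Phi_H(c)=\sum c_i^{|H|}$. So $\Phi_H(c)^{[G:H]}$ is the sum of $\prod_{g\in G}c_{i(g)}$ over the $H$-invariant maps $i:G\to\{1,\dots,k\}$, and (a) applies.
\end{proof}

Let $X$ be a finite free $G$-set. We call a matrix $C\in M_X(W[[T_x:x\in X]])$ equivariant if $C_{gx,gx'}=g(C_{x,x'})$, where $g$ permutes the variables. We obtain a matrix $C_H$, indexed by $X/H$, by identifying the variables in each $H$-orbit and restricting to $H$-invariant vectors. This operation respects products. The next lemma is a variant of the congruence of Wall used in \cite{RW}.

\begin{lemma}\label{wall}
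If $C$ is equivariant and $\ell:W[[T]]\to W$ is continuous and linear, then $H\mapsto\Phi_H(\ell^{\otimes X/H}(\det C_H))$ lies in $A(G)$.
\end{lemma}
\begin{proof}
By continuity we may assume that the entries are polynomials. A summand of $\det C$ is a choice, for each row $x$, of a column $\pi(x)$ and of a monomial of $C_{x,\pi(x)}$, with coefficient $c_x$ say, such that $\pi$ is a permutation. The group $G$ permutes these choices. The summands of $\det C_H$ correspond to the choices fixed by $H$.

For such a choice let $k_x$ be the exponent of $T_x$ in the product of all the chosen monomials. It is also the exponent of the variable of the orbit of $x$ in the summand of $\det C_H$. As $|H|$ is odd, $\pi$ has the same sign on $X$ as on $X/H$. So the contribution of the choice is
\[
\mathrm{sgn}(\pi)\prod_{x\in X/H}\Phi_H\big(c_x\ell(T^{k_x})\big).
\]
This has the form $\pm\Phi_H(c)^{[G':H]}$, where $G'$ is the stabilizer of the choice. Now apply Lemma \ref{burnside}.
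\end{proof}

\begin{proposition}\label{local}
Let $\bt$ be a term fixed by $G$. Then $H\mapsto\Phi_H(c_H(\bt))$ lies in $A(G)$ in cases (U) and (O). In case (S) it is congruent modulo $p^{2m}$ to an element of $A(G)$.
\end{proposition}
\begin{proof}
We only use that $\alpha$ and the box are fixed by $G$. For any measure $\nu$ on $\ZZ$ the function $H\mapsto\prod_{x\in X/H}\Phi_H(\nu(Z_x))$ lies in $A(G)$, by Lemma \ref{burnside}(b). So in case (U) we may ignore the factors $\nu_0(Z''_x)$, and in the other cases only the determinant remains to be treated.

\emph{Case (S).} Here $\det[\alpha_H]\equiv\prod_{x\in X/H}x(\alpha_x)\bmod p^{2m}$, and Lemma \ref{burnside}(b) applies again.

\emph{Case (U).} Since $p$ is unramified, $\OO_{L,p}$ has an $\OO_p$-basis $\beta=(\beta_x)$ that is permuted by $G$ in the same way as $\alpha$. Then $\sigma_\beta:\OO_{L,p}\to\OO_p^X$ is an isomorphism, and $[\beta]$ has entries in $W$. Choose $k$ so large that $\Xi=p^k\sigma_\beta\sigma_\alpha^{-1}$ has entries in $p^m\OO_p$. We view $\Xi$ as an equivariant isogeny of $\hat E^X$. By \eqref{homog} and Lemma \ref{regular}, the product of the first two factors in \eqref{nuU} is
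\begin{equation}\label{residue}
\frac{\det[\beta]}{\det\Xi}\sum_{t\in\ker\Xi}Q_a(\sigma_\beta^{-1}\Xi\tilde t)\prod_xR_x(t_x).
\end{equation}
Here $\tilde t\in K_p^X$ is a lift of $t$, and $R_x\in W[[T]]$ is the series attached to $1_{Z_x'}(p^k\cdot)\otimes w$. It depends only on the $G$-orbit of $x$.

The trace is surjective, so $a=\sum_xa_x$ for elements $a_x\in\OO_{F'}/p^m$ permuted by $G$. Then $Q_a=\prod_xQ_{a_x}$, and the corresponding function for $F'^H$ is the restriction of $\prod_{x\in X/H}Q_{a_x}$. Each Hermitian form $\tr(a_xN_{L/F'}v)$ is a $\Z_p$-linear combination of norms of $\OO_p$-linear forms on $\OO_{L,p}$. Moreover $p^{-m}\Xi$ maps $\ker\Xi$ to $E[p^m]^X$. So by Lemma \ref{gauss}(b) the function $Q_{a_x}(\sigma_\beta^{-1}\Xi\tilde t)R_x(t_x)$ on $\ker\Xi$ is given by a power series $h_x$ over $W$.

Choose $k'$ such that $p^{k'}\Xi^{-1}$ is integral. Then we can write
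\begin{equation}\label{ideal}
[p^{k'}](T_x)=\sum_{x'}B_{x,x'}(T)\,(\Xi T)_{x'}
\end{equation}
with power series $B_{x,x'}$ over $W$. As $G$ acts freely on $X$, we may choose the $h_x$ and the rows of $B$ for one $x$ in each orbit and extend them equivariantly. Let $t\in E[p^{k'}]^X$. If $\Xi t\ne0$, then \eqref{ideal} shows that $\det B(t)=0$. If $\Xi t=0$, we differentiate \eqref{ideal} with respect to the invariant derivations and find $p^{k'}=B(t)\Xi$. Hence \eqref{residue} equals $\ell_{k'}^{\otimes X}(\det C)$ for the equivariant matrix
\[
C=\mathrm{diag}(h_x)\,B\,[\beta].
\]
All these identities restrict to $H$-invariants, and the traces $\beta_H$ form a basis of $\OO_{L^H,p}$. So the same computation for $F'^H$ gives $\ell_{k'}^{\otimes X/H}(\det C_H)$. We conclude by Lemmas \ref{gauss}(a) and \ref{wall}.

\emph{Case (O).} For an irreducible representation $\rho$ of $G$ let $\delta(\rho)$ be the determinant of $[\alpha]$ on $\mathrm{Hom}_G(\rho,\bar\Q_p^X)$. Then $\det[\alpha_H]=\prod_\rho\delta(\rho)^{\dim\rho^H}$. An element $\tau\in\Gal(\bar\Q_p/\Q_p)$ multiplies $[\alpha]$ by a permutation matrix that commutes with $G$. Therefore
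\[
\tau\delta(\rho)=\delta(\tau\rho)\,s(\tau)^{\dim\rho}\det(\tau\rho)(g_\tau)
\]
for homomorphisms $\tau\mapsto s(\tau)\in\{\pm1\}$ and $\tau\mapsto g_\tau\in G^{ab}$.

Let $\rho\ne1$ have character field $\Q(\mu_{p^k})$, and conjugates $\rho_i$ for $i\in(\Z/p^k)^\times$. Write $\tau\mapsto\det\rho(g_\tau)$ as a product $\xi_0\xi_1$ of characters with values in $\mu_{p^k}$, where $\xi_0$ is unramified and $\xi_1$ factors through $\Gal(\Q_p(\mu_{p^\infty})/\Q_p)=\Z_p^\times$. Let $\gamma_i=g(\xi_1^{-i})$, or $\gamma_i=1$ if $\xi_1=1$. Let $b_i=\sum_\tau\xi_0(\tau)^{-i}\tau(b)$ be the resolvents of a generator $b$ of a normal integral basis of the unramified extension of $\Q_p$ of degree $p^k$. They are units. By the displayed formula, the quotients
\[
\delta(\rho_i)\big/\big(\delta(1)^{\dim\rho}\gamma_ib_i\big)
\]
are the conjugates of an element of $\Q_p(\mu_{p^k})$. So their product lies in $p^\Z(1+p^k\Z_p)$.

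Since $\xi_1(-1)=1$, the product of the $\gamma_i$ is a power of $p$. The product of the $b_i$ is the norm of the unit $b_1b_{-1}$ from the subfield of index two in $\Q_p(\mu_{p^k})$, so it is $\pm1$ modulo $p^k$. The sign is $+$, because each $b_i$ is congruent to $b_0\in\Z_p^\times$ modulo the maximal ideal. It follows that
\[
\langle\det[\alpha_H]\rangle=\langle\delta(1)\rangle^{[G:H]}\prod_\rho c_\rho^{\dim\rho^H},\qquad c_\rho\in1+p^{k}\Z_p,
\]
where $\rho\ne1$ runs over representatives of the Galois orbits and $k$ depends on $\rho$.

Lemma \ref{burnside}(b) deals with the first factor. By Roquette's theorem \cite{Roquette}, $\rho$ is induced from a linear character $\chi$ of a subgroup $G'$ with the same character field, that is, of order $p^k$. By continuity we may assume that $c_\rho$ is a positive integer. Let $Y$ be the $G'$-set with one fixed point and $(c_\rho-1)/p^k$ orbits $G'/\ker\chi$. By Mackey's formula the $G$-set $\mathrm{Map}_{G'}(G,Y)$ has exactly $c_\rho^{\dim\rho^H}$ points fixed by $H$. This finishes the proof.
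\end{proof}

\section{Congruences of measures}

We use the following theorem of Segal, see \cite[\S8]{tD}. If $V$ is a real representation of $G$ and $f$ is a pointed equivariant self-map of $V\cup\{\infty\}$, then $H\mapsto\deg f^H$ lies in the Burnside ring.

\begin{proof}[Proof of Theorem \ref{main}]
The measures were constructed in section 5. By Lemma \ref{H90} the sum \eqref{fixedsum} runs over the $H$-fixed points of the finite $G$-set $\TT/P$. By the same lemma a class with stabilizer $G'$ has a representative $\bt$ that is fixed by $G'$. We consider its summand in \eqref{fixedsum} as a function of $H\subset G'$.

The factor $\epsilon(\bt)$ is constant. The factor $d_H(\bb,\alpha)$ lies in $A(G')$, by Segal's theorem for $V=\log\Delta=\R^X/\R$. We have $\psi(N\bb_H)=\psi(N\bb_{G'})^{[G':H]}$, so Lemma \ref{burnside}(b) applies to this factor. Proposition \ref{local}, for the extension $F'/F'^{G'}$, applies to the last one. These functions are compatible with conjugation, because $\epsilon$ is $G$-invariant. By Lemma \ref{burnside}(a) the function \eqref{fixedsum} lies in $A(G)$. In case (S) this holds modulo $p^{2m}$, and we let $m$ tend to infinity.

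If $|G|=p$, then $|Y|\equiv|Y^G|\bmod p$ for every finite $G$-set $Y$. This gives \eqref{transfer}.
\end{proof}

\section{From the congruences to $K_1$}

We now prove Theorem \ref{K1}. As in \cite{RW,Kakde} we use the logarithm of Oliver and Taylor. Part (a) uses case (U) with $m=0$, and there we put $\Lambda=W$. Part (b) uses case (S). In both parts let $R$ be the $p$-adic completion of $\Lambda_{(p)}$. Let $\varphi$ be the lift of Frobenius to $R$ that acts by $\Phi$ on $W$ and by the $p$-th power on $\Gamma$. Put $R'=R[\mu_{|G|}]$, a discrete valuation ring with maximal ideal $\mathfrak m$. For $u\in R[G]^\times$ we write $\Det(u)$ for the function $\rho\mapsto\det\rho(u)$.

The conditions of the theorem are necessary, as the regular representation shows. After replacing $M$ by a power, we can project $\mu_{E/F'^H}$ to an element $\theta_H\in\Lambda[H^{ab}]$ for every subgroup $H$. By \eqref{interp} and the Artin formalism, each relation between the induced characters $\Ind_H^G\chi$ gives the corresponding multiplicative relation between the $\chi(\theta_H)$. In particular, if $H$ is normal of index $p$ in $H'$, the augmentation of $\theta_H$ is congruent to the $p$-th power of that of $\theta_{H'}$. This proves the last assertion of the theorem.

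Suppose now that $\theta_{\{1\}}\in R^\times$. Then $\chi(\theta_H)$ is a unit for cyclic $H$, and so for all $H$ by Artin's induction theorem. By Brauer's theorem there is a Galois equivariant homomorphism $\theta$, from the virtual characters of $G$ to $R'^\times$, with $\theta(\Ind\chi)=\chi(\theta_H)$. It has the values required in the theorem, and we must show that it is a determinant.

The kernel of the decomposition map is generated by the $\Ind_H^G(\chi-\chi')$ with $\chi,\chi'$ linear and congruent \cite[Proposition 1.8]{Deligne}. Hence
\begin{equation}\label{brauer}
\theta(\rho)\bmod\mathfrak m\quad\text{depends only on the Brauer character of }\rho.
\end{equation}

\textbf{Elementary subgroups:} Let $C_0\times G_0\subset G$, with $C_0$ cyclic of order prime to $p$ and $G_0$ a $p$-group. We show that $\theta\circ\Ind$ lies in $\Det R[C_0\times G_0]^\times$. This group ring is a product of copies of $R[G_0]$, one for each character $\vartheta$ of $C_0$. We fix $\vartheta$. For this step we write $G$ for $G_0$, and $\theta$ for $\rho\mapsto\theta(\Ind(\vartheta\otimes\rho))$, with components $\theta_H\in R[H^{ab}]^\times$.

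The transfer of index $p^j$ raises $\vartheta$ and the elements of $\Gamma$ to the $p^j$-th power, as $\varphi^j$ does. So Theorem \ref{main} gives the following two statements.
\begin{enumerate}
\item[(i)] Let $C\subset G$ be cyclic with centralizer $Z$. For $z\in Z/C$ of order $p^j$ put $x(z)=\varphi^j\ver(\theta_{\langle C,z\rangle})\in R[C]$. Then $x$ is an $R[C]$-linear combination of permutation characters of $Z/C$.
\item[(ii)] Let $H$ have index $p$ in $H'$. Let $\pi:R[H^{ab}]^{H'/H}\to(R/p)[H^{ab}]$ be the ring homomorphism that discards the group elements not fixed by $H'/H$. Then $\pi(\theta_H)\equiv\varphi\ver(\theta_{H'})$.
\end{enumerate}

By \eqref{brauer} we have $\theta(\rho)/\theta(1)^{\dim\rho}\in1+\mathfrak m$. We define class functions $a,b:G\to R[1/p]$ by
\[
\log\frac{\theta(\rho)}{\theta(1)^{\dim\rho}}=\frac1{|G|}\sum_gb(g)\tr\rho(g),\qquad a(g)=b(g)-\frac1p\sum_{h^p=g}\varphi b(h),
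\]
and put $\mathcal L(\theta)=|G|^{-1}\sum a(g)[g]\in R[1/p][\mathrm{Conj}\,G]$. On determinants this is the group logarithm. We use the following result of Chinburg, Pappas and Taylor \cite[\S3]{CPT}, valid over any $p$-adically complete domain of characteristic zero with a lift of Frobenius. Let $\mathcal A$ be the kernel of $R[G]\to R[G^{ab}]$. Then $\mathcal L$ maps the determinants of units of augmentation $1$ into $R[\mathrm{Conj}\,G]$, and it maps $\Det(1+\mathcal A)$ onto the image of $\mathcal A$.

\begin{lemma}
We have $\mathcal L(\theta)\in R[\mathrm{Conj}\,G]$.
\end{lemma}
\begin{proof}
The sum of the coefficients is zero. So it suffices to show that $a(g)\in|Z|R$ for $g\ne1$, where $Z$ is the centralizer of $C=\langle g\rangle$. Let $\mathcal B$ be the tensor product of $R[C]$ with the ring of $\Z$-valued virtual characters of $Z/C$. It has a lift of Frobenius $\tilde\varphi$, given by $\varphi$, the $p$-th power on $C$ and the $p$-th Adams operation. By (i) we have $x\in\mathcal B$. It is a unit there, because it is a unit in the finite extension of $\mathcal B$ formed by all $R[C]$-valued functions. So $y=p^{-1}\log(x^p/\tilde\varphi x)$ lies in $\mathcal B$, and therefore $\sum_zy(z)\in|Z/C|\,R[C]$.

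We compute the coefficient of $g$, to which the scalar $\theta(1)$ does not contribute. For an abelian subgroup $H$, Frobenius reciprocity gives
\[
\log\big(\theta_H/\theta(1)^{[G:H]}\big)=|H|^{-1}\sum_{h\in H}b(h)[h].
\]
Hence the coefficient of $g$ in $y(1)$ is $b(g)/|C|$. For $z$ of order $p^j>1$ the coefficient of $g$ in $y(z)$ is $(p^j|C|)^{-1}\sum\varphi^jb(h)$, where $h$ runs over the solutions of $h^{p^j}=g$ whose image generates $\langle z\rangle$. Every solution in $G$ occurs for exactly $p^j-p^{j-1}$ elements $z$. We conclude that $|Z|$ divides
\[
b(g)+\Big(1-\frac1p\Big)\sum_{j\ge1}\sum_{h^{p^j}=g}\varphi^jb(h)=a(g)+\sum_{j\ge1}\sum_{h^{p^j}=g}\varphi^ja(h).
\]
The centralizer of each such $h$ lies in $Z$, so its $Z$-conjugacy class has $|Z|/|Z_G(h)|$ elements. By descending induction on the order of $g$, the last double sum is divisible by $|Z|$.
\end{proof}

We first divide $\theta$ by the determinant of a lift of $\theta_G$ to $R[G]^\times$, and then apply the result just quoted. We obtain $u\in R[G]^\times$ such that $t=\theta/\Det(u)$ satisfies $t_G=1$ and $\mathcal L(t)=0$. For $t$, the function $b$ then vanishes at all $g\ne1$ by descending induction, and at $1$ because its sum is zero. So the values of $t$ are roots of unity of $p$-power order. Since $R$ is unramified, Fourier inversion shows that the coefficients of $t_H\in R[H^{ab}]$ are rational integers. By Parseval's identity $t_H$ is an element of $H^{ab}$.

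Statement (ii) also holds for $\Det(u)$. Indeed, we may assume that $u=\sum u_gg\in R[H']^\times$, and we expand the determinant of $u$ on the $p$ cosets of $H$. The group $H'/H$ permutes the summands, and the fixed ones are the $u_g^p\ver(g)$. So (ii) holds for $t$. If $t_{H'}=1$, then $\pi(t_H)=1$, and so the group element $t_H$ is $1$. By descending induction all $t_H$ are $1$. Hence $\theta=\Det(u)$.

\textbf{The general case:} We return to the original $G$ and $\theta$. The residue field $k$ of $R$ contains $\bar{\mathbb F}_p$. So $R[G]$ modulo its radical $\mathfrak r$ is a product of matrix algebras over $k$, one for each irreducible Brauer character. By \eqref{brauer} and the surjectivity of the decomposition map there is $u_0\in R[G]^\times$ such that $t=\theta/\Det(u_0)$ takes values in $1+\mathfrak m$.

By the Witt--Berman theorem \cite[\S12.6]{Serre} there is an integer $l$ prime to $p$ with $l\cdot1_G=\sum_i\Ind_{H_i}^G\lambda_i$, where the $H_i$ are $p$-elementary and the $\lambda_i$ are differences of characters of $W[H_i]$-lattices. We have just shown that $t\circ\Ind_{H_i}^G=\Det(u_i)$ with $u_i\in R[H_i]^\times$. Thus
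\[
t(\rho)^l=\prod_i\Det(u_i)(\lambda_i\otimes\rho|_{H_i}).
\]
For a lattice $\lambda$, the homomorphism $h\mapsto\lambda(h)h$ takes $u_i$ to an invertible matrix over the semilocal ring $R[G]$. So $t^l\in\Det R[G]^\times$. As $t\equiv1\bmod\mathfrak m$, we even have $t^l\in\Det(1+\mathfrak r)$. Elements of $1+\mathfrak r$ have $l$-th roots in $1+\mathfrak r$, and $1+\mathfrak m$ has no $l$-torsion. Therefore $t$ is a determinant, and $\theta=\Det(u)$ for some $u\in R[G]^\times$. This proves (a).

For (b) we approximate $u$ by $u'\in\Lambda_{(p)}[G]^\times$. The values of $\theta$ lie in the field of fractions of $\Lambda[\mu_{|G|}]$. So the values of $\theta/\Det(u')$ at the irreducible $\rho$ define a central element $c$ of $\Lambda_{(p)}[1/p][G]$, which is as close to $1$ as we wish. Finite extensions of $W[1/p]$ have trivial Brauer group, so $W[1/p][G]$ has an idempotent $\iota$ of rank one in every irreducible representation. For $u'$ close enough to $u$, the element $\xi=u'(1+(c-1)\iota)$ lies in $\Lambda_{(p)}[G]^\times$ and has determinant $\theta$. This completes the proof of Theorem \ref{K1}. \qed

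\section{Appendix}

We show that at a supersingular prime one cannot simply allow $F'/F$ to ramify at $p$. Suppose that $L(E,1)/\Omega$ is a $p$-adic unit, as it is for $y^2=x^3-x$ and $p\equiv3\bmod4$. Let $F_i$ be the $i$-th layer of the cyclotomic $\Z_p$-extension of $\Q$, with discriminant $D_i$. The usual normalization of the $L$-value, which is also the one suggested by the factor $q_\PP^{d/2}$ in case (O), is
\[
\mathcal L_i=\sqrt{D_i}\ L(E/F_i,1)/\Omega^{p^i}.
\]
Consider case (S) with $F=\Q$ and with $M$ the conductor of $E$. The images of the two measures in $\Lambda$ are units, because their augmentations are $p-1$ and $-2$ times $L(E,1)/\Omega$. So for a character $\eta$ of $\Gamma$ of conductor $p^j$, the number $g(\eta_p)L(E,\eta,1)/\Omega$ has the same valuation as $\omega_j(\zeta)$, where $\zeta$ has order $p^{j-1}$. This valuation is $0$ for $j=2$ and $1/p$ for $j=3$.

By the conductor-discriminant formula, $\mathcal L_1$ is a unit and $\mathcal L_2$ has valuation $p-1$. Hence the analogue of \eqref{transfer} with $m=0$ and $\epsilon=1$ fails for $F_2/F_1$, and no rescaling by units can repair it.

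\end{document}
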